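\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sL}{\mathscr{L}}
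\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\oW}{\overline{W}}
\newcommand{\tpsi}{\widetilde{\psi}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tC}{\widetilde{C}}

\title{Subordination of L\'evy trees by a local time: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Markov process indexed by a L\'evy tree. Riera and Rosales-Ortiz proved that subordinating the tree by the local time at a point $x$ produces another L\'evy tree, whose height process is an explicit time change of that local time. We give a short proof under the same hypotheses. We first show that subordination turns the Galton--Watson tree spanned by Poissonian marks into a tree with exactly the analogous law for the new exponent. We then show that the clock of the time change is the limit of the renormalised lengths of these trees. The theorem follows by letting the intensity of the marks grow. The special Markov property is not used, and the description of the support of the clock becomes a corollary.
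\end{abstract}

\tableofcontents

\section{Introduction}

Let $\xi$ be a strong Markov process with continuous paths, and let $x$ be a regular and instantaneous point of its state space. Since the work of It\^o \cite{Ito}, the visits of $\xi$ to $x$ are described by means of the local time $\cL$, a continuous clock which runs only when $\xi$ is at $x$. If the time axis is replaced by a tree, these visits acquire a genealogy. Riera and Rosales-Ortiz \cite{RRO1} identified this genealogy when the tree is a L\'evy tree, and they used the result in their excursion theory \cite{RRO2}. The aim of this paper is to give a short proof of their theorem. We begin with an informal description, and leave the definitions to Section \ref{sec:prelim}.

A L\'evy tree $\cT_H$ with exponent $\psi$ is coded by an excursion $(H_t)_{t\in[0,\sigma]}$ of the height process. Run the pair $(\xi,\cL)$ along its branches, starting from $(x,0)$ at the root, and write $\hL_t$ for the value of the local time at the point of $\cT_H$ visited at time $t$. Measuring each ancestral segment by the increment of $\cL$ along it gives a new tree $\cT_H^{\cL}$, the \emph{subordinate tree}. The function $\hL$ codes this tree, but it has intervals of constancy and so it is not a height process. The appropriate clock is
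\[
A_t=\int_0^\infty \dd r\,\sL^r_t ,
\]
where the exit local time $\sL^r_t$ measures how many lines of descent have reached $(x,r)$ by time $t$. Theorem 5.1 of \cite{RRO1} states that the process $H^A=\hL\circ A^{-1}$ has two properties:
\begin{enumerate}
\item[(i)] it is continuous and it codes $\cT_H^{\cL}$ [Theorem \ref{thm:main} (i)];
\item[(ii)] it is distributed as the height process of a L\'evy tree, with the explicit exponent $\tpsi$ given in \eqref{eq:tpsi} [Theorem \ref{thm:main} (ii)].
\end{enumerate}

The proof in \cite{RRO1} first establishes a special Markov property for L\'evy snakes. This is used to show that $(\sL^r_\sigma)_{r>0}$ is a branching process, to compute the law of $A_\sigma$, and to find the support of $\dd A$. Poissonian marks are then thrown according to $\dd A$, and the law of the tree that they span is computed by a spinal decomposition.

We throw the marks according to \emph{Lebesgue measure} instead, with intensity $\psi(q)$. The subtree that they span in $\cT_H$ is then a known Galton--Watson tree, and its labels form a finite branching particle system. The proof consists of two observations about this system.
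\begin{enumerate}
\item[(a)] Its subordinate tree has exactly the law of the tree spanned, in a $\tpsi$-L\'evy tree, by marks of intensity $\tpsi(q)$ [Proposition \ref{prop:GW} and Corollary \ref{cor:psi}]. This is a computation at the death of the first particle.
\item[(b)] The length of the subordinate tree explored by time $t$, divided by $q$, converges to $A_t$ [Proposition \ref{prop:length}]. This is the law of large numbers for a Poisson process.
\end{enumerate}
By (a), the rescaled contour of the subordinate tree converges in law to the $\tpsi$-height process. By (b), it can only converge to $\hL\circ A^{-1}$. This gives (i) and (ii) together, and the characterization of the support of $\dd A$ follows from them [Corollary \ref{cor:support}].

Besides classical excursion theory and the construction of L\'evy trees and snakes, we use four results from the monograph of Duquesne and Le Gall \cite{DLG}. They are stated as Facts \ref{fact:LT}--\ref{fact:eq}, and none of them concerns the local time $\cL$. No result of \cite{RRO1} is used. We do not reprove the special Markov property, which has its own interest, nor the extension of $A$ to snakes started from a non-trivial path. The statement of the theorem involves neither.

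Let us close with the origin of the ideas and with related work. The definitions of $A$ and $\tpsi$, and the use of Poissonian marks to identify $H^A$, come from \cite{RRO1}. So does the estimate, uniform in $r$, by which we construct $A$ in Section \ref{sec:constr}. Subordination of trees is due to Le Gall \cite{LG}, following the work of Bertoin, Le Gall and Le Jan \cite{BLL} on superprocesses. For the running maximum of the Brownian snake, Le Gall obtained the height process of the subordinate tree as a limit of embedded Galton--Watson trees. His trees are of a different kind, and his argument relies on the special Markov property. Observation (a) is in the spirit of Neveu's result \cite{Neveu} that the particles of a branching Brownian motion stopped at a barrier form a Galton--Watson process as the barrier moves. Related statements appear in \cite{BRR} for self-similar Markov trees and in \cite{AM} for discrete snakes. The substitution $u\mapsto 1-u/q$ of Section \ref{sec:GW} is the usual link between superprocesses and particle systems, see e.g.\ \cite{BKM}. Recovering a branching mechanism from a family of Galton--Watson trees, as in Corollary \ref{cor:psi}, is an idea found in Duquesne and Winkel \cite{DW}.

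\medskip
\emph{Plan of the paper.} Section \ref{sec:prelim} sets the framework and states the results that we quote. Section \ref{sec:GW} proves (a). Section \ref{sec:A} constructs $A$ and proves (b). Section \ref{sec:main} states and proves the theorem, and then describes the support of $\dd A$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The height process and its local times}

We call a function $\psi$ \emph{admissible} if
\[
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}\pi(\dd \theta)\,(e^{-\lambda\theta}-1+\lambda\theta)
\qquad\text{and}\qquad \int_1^\infty\frac{\dd\lambda}{\psi(\lambda)}<\infty,
\]
where $\alpha,\beta\ge0$ and $\int\pi(\dd\theta)(\theta\wedge\theta^2)<\infty$. This is equivalent to assumptions (A1)--(A4) of \cite{RRO1}. Fix such a $\psi$. Under $\mathbf P$, let $X$ be the spectrally positive L\'evy process with $\mathbf E[e^{-\lambda X_t}]=e^{t\psi(\lambda)}$, let $H$ be its continuous height process \cite[Chapter 1]{DLG}, and set $\ell_t=-\inf_{[0,t]}X$. The zero set of $H$ is Lebesgue-null and $\ell$ is its local time. More precisely, by \cite[Lemma 1.3.2]{DLG}, for every $T>0$,
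\begin{equation}\label{eq:kappa}
\kappa(\eps,T):=\mathbf E\Big[\sup_{t\le T}\Big|\frac1\eps\int_0^t\dd s\,\ind_{\{0<H_s<\eps\}}-\ell_t\Big|\Big]\xrightarrow[\eps\to0]{}0 .
\end{equation}
In particular $\ell$ is a functional of $H$. Let $N$ be the corresponding excursion measure and $\sigma$ the duration of an excursion. Under $N$, the process $H$ is positive on $(0,\sigma)$ and zero elsewhere. For $T,\delta,q>0$,
\begin{equation}\label{eq:basic}
\mathbf E[\ell_T]<\infty,\qquad N(\sup H>\delta)<\infty,\qquad N\big(1-e^{-\psi(q)\sigma}\big)=q .
\end{equation}

The local times of $H$ and the exit local times of the snake are defined by the same procedure, which we now name.

\begin{defi}
Let $\gamma$ be a continuous non-negative process, let $R_t=\int_0^t\dd s\,\ind_{\{\gamma_s>0\}}$, and let $R^{-1}$ be the right-continuous inverse of $R$. We say that $\gamma$ is a \emph{delayed height process} if $R_\infty=\infty$ a.s.\ and $H'=\gamma\circ R^{-1}$ has the law of $H$ under $\mathbf P$. The \emph{local time of $\gamma$} is then $(\ell'_{R_t})_{t\ge0}$, where $\ell'$ is the local time of $H'$ at $0$.
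\end{defi}

Since $\gamma$ vanishes on every interval where $R$ is constant, we have $\gamma_t=H'_{R_t}$ for all $t\geq 0$.

\begin{fact}[{\cite[Propositions 1.3.1 and 1.3.3]{DLG}}]\label{fact:LT}
Under $\mathbf P$, for every $r>0$, $(H-r)^+$ is a delayed height process. Its local time $L^r_t$ has a jointly measurable version such that, a.s., $\int_0^t\dd s\,\phi(H_s)=\int_0^\infty\dd r\,\phi(r)L^r_t$ for all $t\ge0$ and all measurable $\phi\ge0$.
\end{fact}

In \cite{DLG}, this fact and Fact \ref{fact:exit} below are phrased for the exploration process, a measure-valued process whose support at time $t$ is $[0,H_t]$. Our formulation is obtained by taking the right endpoint of the supports.

\subsection{Trees coded by functions and embedded trees}

\noindent\textbf{Real trees.} Let $\CC$ be the space of continuous, compactly supported functions $f:\R_+\to\R_+$ with $f(0)=0$, equipped with the uniform norm $\|\cdot\|$. For $f\in\CC$ and $s\le t$, set
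\[
m_f(s,t)=\min_{[s,t]}f,\qquad d_f(s,t)=f(s)+f(t)-2m_f(s,t).
\]
The tree $\cT_f$ coded by $f$ is the quotient of $\R_+$ by the pseudo-distance $d_f$. We write $p_f$ for the projection, and the root is $p_f(0)$. The last common ancestor of $\upsilon$ and $\upsilon'$ is denoted by $\upsilon\curlywedge\upsilon'$. The multiplicity of $\upsilon$ is the number of connected components of $\cT_f\setminus\{\upsilon\}$. The $\psi$-L\'evy tree is $\cT_H$ under $N$.

\medskip
\noindent\textbf{Contours.} A \emph{marked tree} is a finite rooted ordered tree whose individuals have non-negative lifetimes. Its \emph{contour} is the element of $\CC$ which records the height along the left-to-right traversal at unit speed. If the ancestor has lifetime $h$ and the subtrees of its children have contours $C_1,\dots,C_k$, the contour rises to $h$, runs through $h+C_1,\dots,h+C_k$, and returns to $0$. We denote this function by $[C_1,\dots,C_k]_h$.

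Let $f\in\CC$ and let $\cP=\{t_1<\dots<t_m\}\subset(0,\infty)$ be a set of \emph{marks}. We write $C(f,\cP)$ for the function with slopes $\pm1$ which starts from $0$, goes through the successive values
\[
f(t_1),\ m_f(t_1,t_2),\ f(t_2),\ \dots,\ m_f(t_{m-1},t_m),\ f(t_m),\ 0,
\]
and then stays at $0$. We set $C(f,\varnothing)=0$. This is the contour of the \emph{embedded tree}, that is, the marked tree spanned in $\cT_f$ by the root and the points $p_f(t_i)$, see \cite[Section 3.2.1]{DLG}. With $t_0=0$, the length spanned by the marks up to time $t$ is
\[
V_t(f,\cP)=\sum_{i\ge1:\ t_i\le t}\big(f(t_i)-m_f(t_{i-1},t_i)\big).
\]
The mark $t_i$ is the first mark of a connected component of $\{f>r\}$ if and only if $m_f(t_{i-1},t_i)\le r<f(t_i)$. Therefore
\begin{equation}\label{eq:V}
V_t(f,\cP)=\int_0^\infty\dd r\ \#\big\{\text{components of }\{f>r\}\text{ that meet }\cP\cap[0,t]\big\}.
\end{equation}
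These two formulas also make sense for a continuous $f$ with unbounded support and a locally finite $\cP$.

\medskip
\noindent\textbf{Galton--Watson trees.} Consider an a.s.\ finite Galton--Watson tree whose lifetimes are exponential with rate $b$ and whose offspring generating function is $g$. Given a function $\phi$ and $q>0$, we say that it is \emph{of type $(\phi,q)$} if
\begin{equation}\label{eq:type}
b\,(g(z)-z)=q^{-1}\phi\big(q(1-z)\big),\qquad z\in[0,1].
\end{equation}
The type determines the law of the contour. Indeed, let $p_1=g'(0)$, which is less than $1$ since the tree is finite. Merging every only child with its parent does not change the contour. It gives a Galton--Watson tree with rate $b(1-p_1)$ and generating function $(g(z)-p_1z)/(1-p_1)$, and both can be read from the left-hand side of \eqref{eq:type}.

From now on, $(\cP_\lambda)_{\lambda>0}$ is an increasing family of Poisson point processes on $\R_+$, where $\cP_\lambda$ has intensity $\lambda$. It is independent of everything else, and we add it to our measures without changing their names. Under an excursion measure we keep only the marks in $(0,\sigma)$. By \eqref{eq:basic}, $N(\cP_{\psi(q)}\ne\varnothing)=q$.

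\begin{fact}[{\cite[Theorem 3.2.1]{DLG}}]\label{fact:GW}
Under $N(\,\cdot\mid\cP_{\psi(q)}\ne\varnothing)$, the embedded tree of $H$ and $\cP_{\psi(q)}$ is a Galton--Watson tree of type $(\psi,q)$, with rate $b=\psi'(q)$.
\end{fact}

\subsection{The L\'evy snake and its exit local times}

\noindent\textbf{The spatial motion.} Let $\xi$ be a strong Markov process with continuous paths in a Polish space $E$, with law $\Pi_y$ when started from $y$. Fix $x\in E$ and set $T_x=\inf\{t>0:\xi_t=x\}$. We work under the hypotheses of \cite[Sections 4 and 5]{RRO1}. The first two are:
\begin{enumerate}
\item[\textbf{(H1)}] $x$ is regular, instantaneous and recurrent: $\Pi_y(T_x<\infty)=1$ for every $y\in E$.
\item[\textbf{(H2)}] $\int_0^\infty\dd t\,\ind_{\{\xi_t=x\}}=0$, $\Pi_x$-a.s.
\end{enumerate}
Let $\cL$ be a local time of $\xi$ at $x$ and $\cN$ the associated excursion measure, under which $T_x$ is the duration of the excursion. We use the following classical properties \cite[Chapter IV]{Bertoin}, \cite{Blumenthal}. The support of $\dd\cL$ is $\{t:\xi_t=x\}$. Under $\Pi_x$, the inverse of $\cL$ is a subordinator with L\'evy measure $\cN(T_x\in\cdot)$, and it has no drift by (H2). Under $\cN$, the process $\xi$ is Markovian with the transitions of $\xi$ stopped at $T_x$.

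The pair $\overline\xi=(\xi,\cL)$ is a Markov process in $\overline E=E\times\R_+$. Let $d$ be the product metric and let $\Upsilon=\sup\{r\ge0:\lim_{\lambda\to\infty}\lambda^{-r}\psi(\lambda)=\infty\}$. The last hypothesis is:
\begin{enumerate}
\item[\textbf{(H3)}] There are $c_0,p,k>0$ such that $k(1-\Upsilon^{-1})>1$ and $\Pi_y\big(\sup_{h\le t}d(\overline\xi_h,\overline\xi_0)^p\big)\le c_0t^k$ for all $y\in E$ and $t\ge0$.
\end{enumerate}

\noindent\textbf{The snake.} Given $H$, the snake started from $(y,0)$ is a Markov process $\oW_s=(W_s,\Lambda_s)$, $s\ge0$, where $\oW_s$ is a continuous path from $[0,H_s]$ to $\overline E$ starting at $(y,0)$. For $s\le t$, the path $\oW_t$ agrees with $\oW_s$ on $[0,m_H(s,t)]$, and then continues as $\overline\xi$, independently of the past given the point reached. Hypothesis (H3) serves only to provide a version in which the agreement holds for all $s\le t$ simultaneously (the \emph{snake property}) and the tip $(\widehat W_s,\hL_s)=\oW_s(H_s)$ is continuous in $s$, see \cite[Section 4.1 and Proposition 4.4.1]{DLG}.

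We write $\PP_{y,0}$ and $\NN_{y,0}$ for the laws of $(H,\oW)$ when $H$ follows $\mathbf P$ and $N$ respectively. We abbreviate $\PP=\PP_{x,0}$ and $\NN=\NN_{x,0}$. Under $\PP$, the pieces of $(H,\oW)$ over the excursion intervals of $H$, indexed by $\ell$, form a Poisson point process with characteristic measure $\NN$. Under $\NN$, the labels $(\xi_\upsilon,\cL_\upsilon)=(\widehat W_s,\hL_s)$, for $\upsilon=p_H(s)$, are well defined on $\cT_H$. The \emph{subordinate tree} $\cT_H^\cL$ is the quotient of $\cT_H$ by the pseudo-distance
\[
d^{\cL}(\upsilon,\upsilon')=\cL_\upsilon+\cL_{\upsilon'}-2\cL_{\upsilon\curlywedge\upsilon'} .
\]
For a path $\mathrm w$ and an open set $D\subset\overline E$, let $\tau_D(\mathrm w)=\inf\{h:\mathrm w(h)\notin D\}$, with $\inf\varnothing=\infty$. For $r>0$, set $D_r=\overline E\setminus\{(x,r)\}$ and $\tau_r=\tau_{D_r}$.

\begin{lem}\label{lem:snake}
\begin{enumerate}
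\item[\rm(i)] $\NN$-a.e., every $\Lambda_s$ is non-decreasing, and a point $h<H_s$ is in the support of $\dd\Lambda_s$ if and only if $W_s(h)=x$. Moreover $\hL>0$ on $(0,\sigma)$, and
\begin{equation}\label{eq:min}
m_{\hL}(s,t)=\cL_{p_H(s)\curlywedge p_H(t)}\qquad\text{for all }s\le t.
\end{equation}
\item[\rm(ii)] For every $r>0$, $\PP$-a.s., $\{s:\tau_r(\oW_s)<H_s\}=\{s:\hL_s>r\}$.
\item[\rm(iii)] $\NN(\|\hL\|>\delta)<\infty$ for every $\delta>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $H$, each $\oW_s$ with $s$ rational is distributed as $\overline\xi$ stopped at time $H_s$. For arbitrary $s$ and $h<H_s$, the path $\oW_s$ agrees on $[0,h]$ with $\oW_{s'}$ for some rational $s'$. So an almost sure property of the initial segments of $\overline\xi$ holds for all the paths $\oW_s$ restricted to $[0,H_s)$. This gives the first sentence of (i), and the case $h=0$ gives $\hL>0$ on $(0,\sigma)$. For $u\in[s,t]$ we have $\hL_u\ge\Lambda_u(m_H(s,t))=\Lambda_s(m_H(s,t))$, with equality when $H_u=m_H(s,t)$. This is \eqref{eq:min}.

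The inverse of $\cL$ has a.s.\ no jump at the fixed level $r$. Hence, $\Pi_x$-a.s., $\tau_r(\overline\xi)<h$ if and only if $\cL_h>r$. We transfer this to $\oW_s$ for $h<H_s$ and let $h\uparrow H_s$ to get (ii).

If (iii) failed, then under $\PP$ the process $\hL$ would go from $0$ to $\delta$ infinitely often in a bounded time interval, which contradicts its continuity.
\end{proof}

\noindent\textbf{Exit local times.} The process $\gamma^D_s=(H_s-\tau_D(\oW_s))^+$ is continuous, since the snake property gives $|\gamma^D_s-\gamma^D_t|\le d_H(s,t)$.

\begin{fact}[{\cite[Proposition 4.3.1]{DLG}}]\label{fact:exit}
Let $D$ be an open set containing $(y,0)$, such that $\Pi_y(\tau_D(\overline\xi)<\infty)>0$. Under $\PP_{y,0}$, $\gamma^D$ is a delayed height process.
\end{fact}

The \emph{exit local time} $L^D$ is by definition the local time of $\gamma^D$. Its increments over the excursion intervals of $H$ define $L^D$ under $\NN_{y,0}$. Take $D_*=(E\setminus\{x\})\times\R_+$ and set, for $\lambda\ge0$,
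\[
u_\lambda(y)=\NN_{y,0}\big(1-\exp(-\lambda L^{D_*}_\sigma)\big)\quad\text{if }y\ne x,\qquad u_\lambda(x)=\lambda .
\]
In view of (H1), the integral equation for exit measures with the constant boundary value $\lambda$ reads as follows.

\begin{fact}[{\cite[Theorem 4.3.3]{DLG}}]\label{fact:eq}
For $y\ne x$ and $\lambda\ge0$,
\begin{equation}\label{eq:u}
\lambda-u_\lambda(y)=\Pi_y\Big(\int_0^{T_x}\dd t\,\psi\big(u_\lambda(\xi_t)\big)\Big).
\end{equation}
\end{fact}

In particular $0\le u_\lambda\le\lambda$. The exponent of the subordinate tree will be
\begin{equation}\label{eq:tpsi}
\tpsi(\lambda)=\cN\Big(\int_0^{T_x}\dd t\,\psi\big(u_\lambda(\xi_t)\big)\Big),\qquad\lambda\ge0 .
\end{equation}
For the moment we only know that it takes values in $[0,\infty]$.

\section{Subordination of the Poissonian tree}\label{sec:GW}

In this section we find the law of the tree spanned in $\cT_H^\cL$ by the marks $\cP_{\psi(q)}$, and we deduce that $\tpsi$ is admissible.

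\begin{prop}\label{prop:GW}
For every $q>0$, under $\NN(\,\cdot\mid\cP_{\psi(q)}\ne\varnothing)$, the function $C(\hL,\cP_{\psi(q)})$ is the contour of a Galton--Watson tree of type $(\tpsi,q)$.
\end{prop}

\begin{proof}
Let $b$ and $g$ be the rate and the generating function in Fact \ref{fact:GW}. For $y\in E$, let $\mathbf Q_y$ be the law of the following particle system. Its genealogy is a Galton--Watson tree with parameters $b$ and $g$. The ancestor starts at $(y,0)$, the particles move independently according to $\overline\xi$, and children start where their parent died. Replace the lifetime of each particle by the local time that it accumulates, and let $C$ be the contour of the resulting marked tree.

By Fact \ref{fact:GW} and the definition of the snake, the paths $\oW_t$, $t\in\cP_{\psi(q)}$, are the lines of descent of a system with law $\mathbf Q_x$, listed from left to right. By \eqref{eq:min}, the corresponding contour $C$ is $C(\hL,\cP_{\psi(q)})$. So we have to study $C$ under $\mathbf Q_x$. We write $\zeta$ for the lifetime of the ancestor, which is exponential with rate $b$ and independent of its motion.

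\medskip
\noindent\emph{Step 1: an identity.} Fix $z\in[0,1]$ and set
\[
\lambda=q(1-z),\qquad u=u_\lambda,\qquad\varphi=1-u/q .
\]
Then $z\le\varphi\le1$. Since the genealogy is of type $(\psi,q)$,
\[
b\,(g(\varphi)-z)=b\,(\varphi-z)+q^{-1}\psi(u)=q^{-1}\big(b(\lambda-u)+\psi(u)\big).
\]
Let $\mathsf M$ be either $\Pi_y$ with $y\ne x$, or $\cN$. By \eqref{eq:u}, the Markov property at time $t$ and Fubini's theorem,
\begin{align*}
\mathsf M\Big(\int_0^{T_x}\dd t\,be^{-bt}\big(\lambda-u(\xi_t)\big)\Big)
&=\mathsf M\Big(\int_0^{T_x}\dd t\,be^{-bt}\int_t^{T_x}\dd h\,\psi(u(\xi_h))\Big)\\
&=\mathsf M\Big(\int_0^{T_x}\dd h\,(1-e^{-bh})\,\psi(u(\xi_h))\Big).
\end{align*}
All the integrands are non-negative. Adding $\mathsf M\big(\int_0^{T_x}\dd t\,e^{-bt}\psi(u(\xi_t))\big)$ to both sides and dividing by $q$, we obtain
\begin{equation}\label{eq:key}
\mathsf M\Big(\int_0^{T_x}\dd t\,be^{-bt}\big(g(\varphi(\xi_t))-z\big)\Big)=\frac1q\,\mathsf M\Big(\int_0^{T_x}\dd t\,\psi(u(\xi_t))\Big).
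\end{equation}

\noindent\emph{Step 2: starting away from $x$.} Under $\mathbf Q_y$ with $y\ne x$, stop each line of descent when it first hits $x$, and let $K$ be the number of stopped particles. We claim that
\begin{equation}\label{eq:K}
\mathbf Q_y(z^K)=\varphi(y).
\end{equation}
For $\mathsf M=\Pi_y$, the right-hand side of \eqref{eq:key} equals $\varphi(y)-z$ by \eqref{eq:u}. Thus \eqref{eq:key} reads
\[
\varphi(y)=\mathbf Q_y\big(z\,\ind_{\{T_x\le\zeta\}}+g(\varphi(\xi_\zeta))\,\ind_{\{\zeta<T_x\}}\big),
\]
where $\xi$ is the motion of the ancestor. Iterating $n$ times gives $\varphi(y)=\mathbf Q_y\big(z^{K_n}\prod_i\varphi(y_i)\big)$. Here $K_n$ is the number of stopped particles in the generations before $n$, and the $y_i$ are the birthplaces of the particles of generation $n$ in the stopped system. The genealogy is finite, so for large $n$ the product is empty and $K_n=K$. Dominated convergence gives \eqref{eq:K}.

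\medskip
\noindent\emph{Step 3: starting from $x$.} Under $\mathbf Q_x$ we have $\xi_\zeta\ne x$ a.s., by (H2). Stop each line of descent at its first visit to $x$ \emph{after} time $\zeta$, and let $K$ now denote the number of particles stopped in this way. No local time is accumulated between time $\zeta$ and these visits. Therefore
\begin{equation}\label{eq:rec}
C=[C_1,\dots,C_K]_{\cL_\zeta},
\end{equation}
where $C_j$ is built, in the same way as $C$, from the future of the $j$-th stopped particle from the left and from its descendants.

Reveal the stopped system one particle at a time, which takes finitely many steps. When a particle is stopped, the strong Markov property of $\xi$ and the lack of memory of its lifetime show that its future is a new system started from $(x,\cL_\zeta)$, otherwise independent of the rest. As $\cL$ is additive, it follows that, given $(\cL_\zeta,K)$, the $C_j$ are independent copies of $C$.

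It remains to find the law of $(\cL_\zeta,K)$. The inverse local time at level $r$ has Laplace transform $e^{-cr}$ at $b$, where
\[
c=\cN\big(1-e^{-bT_x}\big)=\cN\Big(\int_0^{T_x}\dd t\,be^{-bt}\Big)\in(0,\infty).
\]
Apply \eqref{eq:K} to the children of the ancestor, and then the compensation formula to the excursion of $\xi$ that straddles $\zeta$. For measurable $F\ge0$, this gives
\[
\mathbf Q_x\big(F(\cL_\zeta)z^K\big)=\mathbf Q_x\big(F(\cL_\zeta)\,g(\varphi(\xi_\zeta))\big)
=\int_0^\infty\dd r\,e^{-cr}F(r)\cdot\cN\Big(\int_0^{T_x}\dd t\,be^{-bt}g(\varphi(\xi_t))\Big).
\]
So $\cL_\zeta$ is exponential with rate $c$ and is independent of $K$. By \eqref{eq:key} for $\mathsf M=\cN$, the generating function $G$ of $K$ satisfies
\begin{equation}\label{eq:G}
c\,(G(z)-z)=\cN\Big(\int_0^{T_x}\dd t\,be^{-bt}\big(g(\varphi(\xi_t))-z\big)\Big)=q^{-1}\tpsi\big(q(1-z)\big).
\end{equation}
Iterating \eqref{eq:rec} exhibits $C$ as the contour of a Galton--Watson tree with rate $c$ and generating function $G$. This tree is finite, because its individuals correspond to distinct deaths in the particle system. By \eqref{eq:G} it is of type $(\tpsi,q)$.
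\end{proof}

\begin{cor}\label{cor:psi}
The function $\tpsi$ is admissible. Let $\tH$ and $\tN$ be its height process and excursion measure. For every $q>0$ and every measurable $F:\CC\to\R_+$ with $F(0)=0$,
\begin{equation}\label{eq:samelaw}
\NN\Big(F\big(C(\hL,\cP_{\psi(q)})\big)\Big)=\tN\Big(F\big(C(\tH,\cP_{\tpsi(q)})\big)\Big).
\end{equation}
\end{cor}

\begin{proof}
Keep the notation of the previous proof. By \eqref{eq:G}, $\tpsi$ is finite and continuous on $[0,q]$, $\tpsi(0)=0$, and $\tpsi(q)=qc\,G(0)\ge qc\,g(0)>0$. Moreover,
\[
(-1)^k\tpsi^{(k)}(\lambda)=c\,q^{1-k}G^{(k)}(1-\lambda/q)\ge0\qquad\text{for }k\ge2\text{ and }0<\lambda<q .
\]
Since $q$ is arbitrary, $\tpsi$ is positive on $(0,\infty)$ and $\tpsi''$ is completely monotone. By Bernstein's theorem, $\tpsi''(\lambda)=2\widetilde\beta+\int_{(0,\infty)}\widetilde\pi(\dd\theta)\,\theta^2e^{-\lambda\theta}$ for some $\widetilde\beta\ge0$ and some measure $\widetilde\pi$. As $\tpsi$ is convex, non-negative and zero at $0$, we have $\widetilde\alpha:=\tpsi'(0+)\in[0,\infty)$. Integrating twice gives the required form of $\tpsi$, and the finiteness of $\tpsi$ forces $\int\widetilde\pi(\dd\theta)(\theta\wedge\theta^2)<\infty$.

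Next, let $p(r)=\mathbf Q_x(\|C\|\le r)$. By \eqref{eq:rec}, $p(r)=\int_0^r\dd h\,ce^{-ch}G(p(r-h))$, so that $p<1$, $p(0)=0$ and $p'=c(G(p)-p)$. By \eqref{eq:G}, the function $v=q(1-p)$ solves $v'=-\tpsi(v)$ with $v(0)=q$. Hence $\int_{v(1)}^q\dd\lambda/\tpsi(\lambda)=1$. On the other hand,
\[
v(1)=\NN\big(\|C(\hL,\cP_{\psi(q)})\|>1\big)\le\NN(\|\hL\|>1).
\]
This bound is finite by Lemma \ref{lem:snake} (iii), and it does not depend on $q$. Letting $q\to\infty$ shows that $1/\tpsi$ is integrable at infinity. So $\tpsi$ is admissible.

We may now apply Fact \ref{fact:GW} to $\tpsi$. Together with Proposition \ref{prop:GW}, it shows that both sides of \eqref{eq:samelaw} equal $q$ times the expectation of $F$ at the contour of a Galton--Watson tree of type $(\tpsi,q)$.
\end{proof}

\begin{remark}
The coefficients found in \cite{RRO1} can be read from the bounds $c\,g(0)\le\tpsi(q)/q\le c$, where $c=\cN(1-e^{-\psi'(q)T_x})$ and $g(0)=\psi(q)/(q\psi'(q))$. As $q\to\infty$ we have $c=o(\psi'(q))=o(q)$, so $\widetilde\beta=0$. As $q\to0$ we have $g(0)\to1$ if $\alpha>0$, and $c\to0$ if $\alpha=0$. In both cases $\widetilde\alpha=\cN(1-e^{-\alpha T_x})$.
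\end{remark}

\section{The additive functional \texorpdfstring{$A$}{A}}\label{sec:A}

We now construct $A$ and show that it is the limit of the renormalised lengths of the trees of Section \ref{sec:GW}. Both results come from the next lemma, whose bounds do not depend on $\gamma$.

\begin{lem}\label{lem:unif}
Let $\gamma$ be a delayed height process with local time $L$, and let $Y_t$ be the number of components of $\{\gamma>0\}$ that meet $\cP_{\psi(q)}\cap[0,t]$. For all $T,\eps,q>0$, we have $\EE[L_T]\le\mathbf E[\ell_T]$ and
\begin{align}
\EE\Big[\sup_{t\le T}\Big|\frac1\eps\int_0^t\dd s\,\ind_{\{0<\gamma_s<\eps\}}-L_t\Big|\Big]&\le\kappa(\eps,T),\label{eq:unif1}\\
\EE\Big[\sup_{t\le T}\big|q^{-1}Y_t-L_t\big|\Big]&\le q^{-1}+2\big(\mathbf E[\ell_T]/q\big)^{1/2}.\label{eq:unif2}
\end{align}
\end{lem}

\begin{proof}
Recall that $\gamma_t=H'_{R_t}$, $L_t=\ell'_{R_t}$ and $R_t\le t$. The map $R$ translates the components of $\{\gamma>0\}$ onto the excursion intervals of $H'$, and it sends Lebesgue measure on $\{\gamma>0\}$ to Lebesgue measure on $\R_+$. The bound on $\EE[L_T]$ and \eqref{eq:unif1} follow at once.

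Given $\gamma$, the image under $R$ of the marks lying in $\{\gamma>0\}$ is a Poisson process of intensity $\psi(q)$ on $\R_+$. It is therefore independent of $H'$. Let $Z_a$ be the number of excursions of $H'$ that carry such a mark and occur at a local time at most $a$. By excursion theory and \eqref{eq:basic}, $Z$ is a Poisson process of rate $q$, in the filtration generated by the excursions of $H'$ and their marks, indexed by local time. The variable $\ell'_T$ is a stopping time of this filtration: $\ell'_T\le a$ holds exactly when the excursions up to local time $a$ have total duration at least $T$. By Doob's inequality,
\[
\EE\Big[\sup_{a\le\ell'_T}(Z_a-qa)^2\Big]\le4q\,\mathbf E[\ell_T].
\]
Finally, $Y_t$ counts every marked excursion with local time less than $L_t$, and none with local time greater than $L_t$. So $|Y_t-Z_{L_t}|\le1$. Since $L_t\le\ell'_T$ for $t\le T$, we get \eqref{eq:unif2}.
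\end{proof}

\subsection{Construction}\label{sec:constr}

For $r,\eps>0$, set
\[
L^{r,\eps}_t=\frac1\eps\int_0^t\dd s\,\ind_{\{\tau_r(\oW_s)<H_s<\tau_r(\oW_s)+\eps\}} .
\]
This is jointly measurable in $r$, $t$ and the snake. Using \eqref{eq:kappa}, choose $\eps_n\to0$ with $\kappa(\eps_n,n)\le2^{-n}$. Let $\sL^r$ be the limit of $L^{r,\eps_n}$ if this sequence converges locally uniformly, and let $\sL^r=0$ otherwise. Fact \ref{fact:exit} applies to $D_r$, because $x$ is recurrent. By \eqref{eq:unif1}, for every $r>0$ the sequence converges $\PP$-a.s.\ and $\sL^r=L^{D_r}$. So $(\sL^r_t)$ is a jointly measurable version of the exit local times from the sets $D_r$. Under both $\PP$ and $\NN$, we set
\begin{equation}\label{eq:A}
A_t=\int_0^\infty\dd r\,\sL^r_t,\qquad t\ge0 .
\end{equation}
By Fubini's theorem, any other jointly measurable version gives the same process. Thus $A$ is the additive functional of \cite{RRO1}.

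For $r>\sup_{[0,T]}\hL$, both $L^{r,\eps}_T$ and $\sL^r_T$ vanish. For every $r_0<\infty$, Lemma \ref{lem:unif} gives $\EE[\int_0^{r_0}\dd r\,\sL^r_T]\le r_0\mathbf E[\ell_T]<\infty$. By dominated convergence, $A$ is $\PP$-a.s.\ finite, continuous and non-decreasing. In the same way, integrating \eqref{eq:unif1} over $r\in(0,r_0)$ shows that $\int_0^\infty\dd r\,L^{r,\eps}_t\to A_t$ in probability as $\eps\to0$, locally uniformly in $t$. This is the second description of $A$ given in \cite{RRO1}.

Under $\PP$, a.s., the sequence $L^{r,\eps_n}$ converges for almost every $r$. So on each excursion interval of $H$, the increments of $A$ are given by the functional $A$ of the corresponding excursion of the snake. In particular $A$ is also finite and continuous $\NN$-a.e.

\subsection{Approximation by lengths}

In the rest of the paper, $q_n=2^n$.

\begin{prop}\label{prop:length}
\begin{enumerate}
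\item[\rm(i)] $\NN$-a.e., $q_n^{-1}V_t(\hL,\cP_{\psi(q_n)})\to A_t$ uniformly in $t\in[0,\sigma]$.
\item[\rm(ii)] For every admissible $\psi$, $N$-a.e., $q_n^{-1}V_t(H,\cP_{\psi(q_n)})\to t$ uniformly in $t\in[0,\sigma]$.
\end{enumerate}
\end{prop}

\begin{proof}
We first work under $\PP$. Let $Y^{r,n}_t$ be the number of components of $\{\hL>r\}$ that meet $\cP_{\psi(q_n)}\cap[0,t]$. For fixed $r$, Lemma \ref{lem:snake} (ii) gives $\{\hL>r\}=\{\gamma^{D_r}>0\}$ a.s. So \eqref{eq:unif2} applies, and for all $T,r_0>0$,
\[
\EE\Big[\sum_{n\ge1}\int_0^{r_0}\dd r\,\sup_{t\le T}\big|q_n^{-1}Y^{r,n}_t-\sL^r_t\big|\Big]
\le r_0\sum_{n\ge1}\Big(q_n^{-1}+2\big(\mathbf E[\ell_T]/q_n\big)^{1/2}\Big)<\infty .
\]
The integrand vanishes for $r>\sup_{[0,T]}\hL$. By \eqref{eq:V} and \eqref{eq:A}, it follows that $q_n^{-1}V(\hL,\cP_{\psi(q_n)})\to A$ locally uniformly, $\PP$-a.s.

The process $\hL$ vanishes at the ends of each excursion interval of $H$. Hence the increments of $V$ on such an interval are given by the functional $V$ of that excursion and of its marks. The same holds for $A$. So the convergence holds for every excursion, which proves (i).

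For (ii), repeat the argument with $H$ in place of $\hL$, with $(H-r)^+$ in place of $\gamma^{D_r}$, and with $L^r$ in place of $\sL^r$. By Fact \ref{fact:LT}, the limit is $\int_0^\infty\dd r\,L^r_t=t$.
\end{proof}

\section{The height process of the subordinate tree}\label{sec:main}

Under $\NN$, let $A^{-1}_s=\inf\{t\ge0:A_t>s\}$ for $s<A_\sigma$, let $A^{-1}_s=\sigma$ for $s\ge A_\sigma$, and set
\[
H^A_s=\hL_{A^{-1}_s},\qquad s\ge0 .
\]
Recall from Corollary \ref{cor:psi} that the exponent $\tpsi$ of \eqref{eq:tpsi} is admissible. We can now state the theorem of Riera and Rosales-Ortiz \cite[Theorem 5.1]{RRO1}.

\begin{theo}\label{thm:main}
Let $\psi$ be admissible and assume {\rm(H1)--(H3)}.
\begin{enumerate}
\item[\rm(i)] $\NN_{x,0}$-a.e., the process $H^A$ is continuous, $\hL_t=H^A_{A_t}$ for all $t\in[0,\sigma]$, and the subordinate tree $\cT_H^\cL$ is isometric to the tree coded by $H^A$.
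\item[\rm(ii)] The law of $H^A$ under $\NN_{x,0}$ is the law of $\tH$ under $\tN$. In particular, $\cT_H^\cL$ is a L\'evy tree with exponent $\tpsi$.
\end{enumerate}
\end{theo}

Section \ref{sec:proof} proves the theorem by passing to the limit in \eqref{eq:samelaw}. Section \ref{sec:support} deduces the support of $\dd A$.

\subsection{Convergence of the contours}\label{sec:proof}

We need one deterministic lemma. For $f\in\CC$, let $\omega_\eps(f)=\sup_{|s-t|\le\eps}|f(s)-f(t)|$, and note that $\omega_\eps(f)\le\|f\|$.

\begin{lem}\label{lem:det}
Let $f\in\CC$ vanish on $[\sigma,\infty)$, and let $(\cP^n)$ be an increasing sequence of finite subsets of $(0,\sigma)$ with dense union. Assume that $q_n^{-1}V(f,\cP^n)$ converges uniformly on $[0,\sigma]$ to a continuous function $a$. Set $C_n(s)=C(f,\cP^n)(2q_ns)$.
\begin{enumerate}
\item[\rm(i)] If $a(t)=a(t')$, then $|f(t)-f(t')|\le\liminf_n\omega_\eps(C_n)$ for every $\eps>0$.
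\item[\rm(ii)] If $f=h\circ a$ on $[0,\sigma]$ for some $h\in\CC$ vanishing on $[a(\sigma),\infty)$, then $\|C_n-h\|\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\cP^n=\{t_1<\dots<t_m\}$, $t_0=0$ and $t_{m+1}=\sigma$, omitting the dependence on $n$. The mesh of this subdivision tends to $0$. When the contour $C(f,\cP^n)$ reaches the value $f(t_i)$ of its defining sequence, it has risen by $V_{t_i}$ in total and fallen by $V_{t_i}-f(t_i)$. So the times
\[
s_i=\frac{2V_{t_i}(f,\cP^n)-f(t_i)}{2q_n},\qquad0\le i\le m+1,
\]
are non-decreasing in $i$, and
\[
C_n(s_i)=f(t_i),\qquad\max_i|s_i-a(t_i)|\xrightarrow[n\to\infty]{}0 .
\]
Moreover, $C_n$ maps $[s_i,s_{i+1}]$ into $f([t_i,t_{i+1}])$ and vanishes after $s_{m+1}$.

For (i), choose marks $t_i\to t$ and $t_j\to t'$. Then $|s_i-s_j|\to0$, while $|C_n(s_i)-C_n(s_j)|\to|f(t)-f(t')|$.

For (ii), if $s\in[s_i,s_{i+1}]$ then $C_n(s)=h(s')$ for some $s'\in[a(t_i),a(t_{i+1})]$. If $s\ge s_{m+1}$ then $C_n(s)=h(s')$ with $s'=s\vee a(\sigma)$. In both cases $|s-s'|\to0$ uniformly in $s$, and $h$ is uniformly continuous.
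\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define, under $\NN$ and $\tN$ respectively,
\[
C_n(s)=C(\hL,\cP_{\psi(q_n)})(2q_ns),\qquad\tC_n(s)=C(\tH,\cP_{\tpsi(q_n)})(2q_ns).
\]
By \eqref{eq:samelaw}, $C_n$ and $\tC_n$ have the same law on $\CC\setminus\{0\}$. By Proposition \ref{prop:length} (ii) for $\tpsi$, and Lemma \ref{lem:det} (ii) with $a(t)=t$, we have $\|\tC_n-\tH\|\to0$, $\tN$-a.e. Note also that $\|C_n\|\le\|\hL\|$ and $\|\tC_n\|\le\|\tH\|$, and that the sets $\{\|\hL\|>\delta\}$ and $\{\|\tH\|>\delta\}$ have finite measure for every $\delta>0$. This justifies the passages to the limit below.

\medskip
(i) Let $\Delta=\sup\{|\hL_t-\hL_{t'}|:t,t'\in[0,\sigma],\ A_t=A_{t'}\}$. By Proposition \ref{prop:length} (i) and Lemma \ref{lem:det} (i), $\Delta\le\liminf_n\omega_\eps(C_n)$, $\NN$-a.e. Hence, for $\delta,\eps>0$, Fatou's lemma gives
\[
\NN(\Delta>\delta)\le\liminf_n\NN\big(\omega_\eps(C_n)>\delta\big)=\liminf_n\tN\big(\omega_\eps(\tC_n)>\delta\big)\le\tN\big(\omega_\eps(\tH)\ge\delta\big).
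\]
Since $\tH$ is continuous, the right-hand side tends to $0$ as $\eps\to0$. So $\Delta=0$, $\NN$-a.e. In other words, $\hL$ is constant on every interval where $A$ is constant. As $A$ is a continuous non-decreasing map from $[0,\sigma]$ onto $[0,A_\sigma]$, it follows that $\hL=H^A\circ A$ and that $H^A$ is continuous. It vanishes on $[A_\sigma,\infty)$. By \eqref{eq:min}, for $0\le s\le t\le\sigma$,
\[
d^\cL\big(p_H(s),p_H(t)\big)=d_{\hL}(s,t)=d_{H^A}(A_s,A_t).
\]
Thus $p_H(t)\mapsto p_{H^A}(A_t)$ induces a root-preserving isometry from $\cT_H^\cL$ onto $\cT_{H^A}$.

\medskip
(ii) Lemma \ref{lem:det} (ii) now applies with $a=A$ and $h=H^A$, and gives $\|C_n-H^A\|\to0$, $\NN$-a.e. Let $F:\CC\to\R_+$ be bounded and continuous, and zero on a neighbourhood of $0$. By dominated convergence,
\[
\NN\big(F(H^A)\big)=\lim_n\NN\big(F(C_n)\big)=\lim_n\tN\big(F(\tC_n)\big)=\tN\big(F(\tH)\big).
\]
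So the two laws agree on $\CC\setminus\{0\}$. Neither charges the zero function, since $\|H^A\|=\|\hL\|>0$ by Lemma \ref{lem:snake} (i).
\end{proof}

\subsection{The support of \texorpdfstring{$\dd A$}{dA}}\label{sec:support}

In \cite{RRO1}, the following description is established first and is used to prove the theorem. Here it is a consequence. Let $S$ be the set of times $t\in[0,\sigma]$ such that $\widehat W_t=x$ and $p_H(t)$ is either the root or a point of multiplicity $2$.

\begin{cor}\label{cor:support}
$\NN$-a.e., the support of $\dd A$ is the closure of $S$. It is also the set of times $t\in[0,\sigma]$ such that $\hL$ is not constant on any neighbourhood of $t$ in $[0,\sigma]$.
\end{cor}

\begin{proof}
Let $J$ be an interval, open in $[0,\sigma]$. We show that the following are equivalent: $A$ is constant on $J$; $\hL$ is constant on $J$; $J\cap S=\varnothing$.

If $A$ is constant on $J$, so is $\hL=H^A\circ A$. If $\hL$ is constant on $J$, only the first mark in $J$ can increase $V(\hL,\cP_{\psi(q_n)})$ on $J$, and it does so by at most $\|\hL\|$. Then $A$ is constant on $J$ by Proposition \ref{prop:length} (i).

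For the second equivalence, note that $p_H(J)$ is connected, so it contains the segment between any two of its points. Suppose that $\hL$ is not constant on $J$. Then $\cL$ is not constant on some ancestral segment contained in $p_H(J)$. By Lemma \ref{lem:snake} (i), the interior of this segment has uncountably many points with label $x$. They have multiplicity at least $2$, and a compact real tree has only countably many points of larger multiplicity. So $J$ meets $S$.

Conversely, let $t\in J\cap S$. If $t\in\{0,\sigma\}$, then $\hL$ is not constant on $J$, since $\hL_t=0$ and $\hL>0$ on $(0,\sigma)$. Otherwise, let $[t_1,t_2]$ be the component of $\{H\ge H_t\}$ containing $t$; it codes the descendants of $p_H(t)$. Multiplicity $2$ means that $[t_1,t_2]$ contains exactly one component of $\{H>H_t\}$. This component is $(t_1,t_2)$, because the level sets of $H$ are Lebesgue-null by Fact \ref{fact:LT}. Hence $t\in\{t_1,t_2\}$, and $p_H(J)$ contains both a strict descendant of $p_H(t)$ and a point which is not a descendant of it. It therefore contains an ancestral segment with $p_H(t)$ in its interior. By Lemma \ref{lem:snake} (i), $\cL$ is not constant on this segment, so $\hL$ is not constant on $J$.
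\end{proof}

\end{document}
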